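# Three-Dimensional Current-Vortex Sheets in an Expanding Plasma: Global Nonlinear Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the global-in-time existence and nonlinear stability of current-vortex sheets in three-dimensional ideal compressible magnetohydrodynamics, near a planar sheet carried by a homologously expanding plasma. The adiabatic exponent is any number in $(7/6,5/3)$, and the planar sheet satisfies Trakhinin's stability condition. The perturbations are small and smooth. No symmetry, analyticity, irrotationality or isentropy is assumed. After time is compactified, the problem becomes singular and degenerate at the final time. We bound all derivatives of the linearized solution with a single polynomial growth rate and turn this bound into decay at the cost of finitely many derivatives. The Nash–Moser theorem then applies on the whole time interval.

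**Keywords:** Ideal compressible MHD, current-vortex sheet, characteristic free boundary, global existence, nonlinear stability, Nash–Moser theorem.

**Mathematics Subject Classification:** 35L65, 35Q35, 35R35, 76E25, 76W05.

## 1. Introduction and the Main Result

An ideal polytropic plasma in $\mathbb R^3$ obeys the equations of compressible magnetohydrodynamics (MHD):

$$
\left\{\begin{aligned}
&(\partial_t+v\cdot\nabla)\varrho+\varrho\nabla\cdot v=0,\qquad (\partial_t+v\cdot\nabla)P+\gamma P\nabla\cdot v=0,\\
&\varrho(\partial_t+v\cdot\nabla)v+\nabla\big(P+\tfrac12|H|^2\big)=H\cdot\nabla H,\\
&(\partial_t+v\cdot\nabla)H=H\cdot\nabla v-H\nabla\cdot v,\qquad \nabla\cdot H=0 .
\end{aligned}\right. \tag{1.1}
$$

Here $U=(\varrho,P,v,H)$ consists of the density, pressure, velocity and magnetic field at time $t$ and position $X$, and $\gamma>1$ is the adiabatic exponent. A prime will denote the first two components of a vector.

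Let $U^\pm$ be smooth solutions of (1.1) in $\{\pm(X_3-\varphi(t,X'))>0\}$. They form a *current-vortex sheet* if, on the front $\{X_3=\varphi\}$,

$$
\partial_t\varphi=v^\pm\cdot N,\qquad H^\pm\cdot N=0,\qquad \big[P+\tfrac12|H|^2\big]=0, \tag{1.2}
$$

where $N=(-\nabla'\varphi,1)$ and $[f]=f^+-f^-$. We study, for $t\ge1$, the perturbations of the expanding planar sheet

$$
\bar U^\pm=\Big(\frac{\bar\rho^\pm}{t^3},\ \frac{\bar p^\pm}{t^{3\gamma}},\ \frac{X+\bar u^\pm}{t},\ \frac{\bar B^\pm}{t^2}\Big),\qquad \bar\varphi=0. \tag{1.3}
$$

The constants $\bar\rho^\pm,\bar p^\pm$ are positive, and the constant vectors $\bar u^\pm,\bar B^\pm$ are horizontal. State (1.3) solves (1.1)–(1.2) exactly when

$$
\big[\bar p+\tfrac12|\bar B|^2\big]=0,\qquad\text{and in addition }[\bar p]=0\text{ if }\gamma\ne\tfrac43 . \tag{1.4}
$$

At $t=1$ we impose the stability condition of Trakhinin [22, 23]:

$$
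\bar B^+\times\bar B^-\neq0,\qquad \bar\rho^\pm(\bar\lambda^\pm)^2<\frac{\gamma\bar p^\pm}{\gamma\bar p^\pm+|\bar B^\pm|^2},\qquad\text{where }[\bar u]=\bar\lambda^+\bar B^+-\bar\lambda^-\bar B^- . \tag{1.5}
$$

We first pass to comoving variables and a finite time interval. Put

$$
\beta=\tfrac12\min\{1,3\gamma-3\},\qquad \nu=\frac{1-\beta}{\beta}\ge1,\qquad \delta=\frac{|3\gamma-4|}{2\beta}, \tag{1.6}
$$

$$
\tau=-t^{-\beta}\in[-1,0),\qquad y=\frac{\beta X}{t},\qquad U=\Big(\frac{\rho}{t^3},\ \frac{p}{t^{3\gamma}},\ \frac Xt+\frac{u}{t^{\beta}},\ \frac{B}{t^2}\Big). \tag{1.7}
$$

Note that $\delta<1$ if and only if $7/6<\gamma<5/3$. The equations for $\rho,p,B$ and the first two conditions in (1.2) keep their form. With $D=\partial_\tau+u\cdot\nabla_y$ and $\partial_B=B\cdot\nabla_y$, the remaining equations become

$$
\mathbb L:=\rho\Big(D+\frac{\nu}{|\tau|}\Big)u+\nabla_yq-\kappa_2^2\,\partial_BB=0,\qquad [q]=0,\qquad q:=\kappa_1^2p+\tfrac12\kappa_2^2|B|^2 . \tag{1.8}
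$$

Here $(\kappa_1,\kappa_2)=(|\tau|^\delta,1)$ if $\gamma\ge4/3$, and $(\kappa_1,\kappa_2)=(1,|\tau|^\delta)$ otherwise.

To fix the domain we write $y=(x',\Phi^\pm(\tau,x))$ for $\pm x_3\ge0$. As in [6, 7], the surfaces $x_3=\mathrm{const}$ move with the fluid. We also take them tangent to $B$. Let $a(\tau,x)\in\mathbb R^2$ be the initial horizontal position of the particle located at $x$. Our unknown is $\Theta=(a,\Phi)$, and the superscripts $\pm$ are usually omitted. Define

$$
\begin{gathered}
h=\partial_3\Phi,\qquad N=(-\nabla'\Phi,1),\qquad J=h^{-1}\det\nabla'a,\\
\mathsf M(\dot a,\psi)=(\xi',\ \psi+\xi'\cdot\nabla'\Phi)\quad\text{with }\xi'=-(\nabla'a)^{-1}\dot a .
\end{gathered}\tag{1.9}
$$

Cauchy's formulas integrate the equations for $\rho,p,B$:

$$
u=\mathsf M\,\partial_\tau\Theta,\quad \rho=J\rho_*(a,x_3),\quad p=J^\gamma p_*(a,x_3),\quad B=-J\,\mathsf M\big(B_*(a,x_3),0\big), \tag{1.10}
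$$

where $\rho_*,p_*$ and $B_*\in\mathbb R^2$ are determined by the initial data. In the variables $(\tau,x)$ we have

$$D=\partial_\tau+u'\cdot\nabla',\qquad \partial_B=B'\cdot\nabla',\qquad \nabla_y=(\nabla',0)+h^{-1}N\partial_3 .$$

The identities $u\cdot N=\partial_\tau\Phi$ and $B\cdot N=0$ are built in, and $\nabla_y\cdot B=0$ persists if it holds initially. For data with $[q]=0$ it therefore remains to solve

$$
\mathbb L=0\quad\text{if }x_3\ne0,\qquad\qquad [\Phi]=0,\quad \mathbb B:=\partial_\tau[q]=0\quad\text{if }x_3=0. \tag{1.11}
$$

We call a solution of (1.1)–(1.2) *regular* if $U^\pm-\bar U^\pm$ and $\varphi$, as functions of $(t,X/t)$, are bounded together with all their derivatives on bounded time intervals.

**Theorem 1.1.** *Let $7/6<\gamma<5/3$, and let state (1.3) satisfy (1.4)–(1.5). Let $R_0>0$, $m\in\mathbb N$ and $0<\sigma<\beta$, with $\sigma\le|3\gamma-4|$ if $\gamma\neq4/3$. Then there are $M\in\mathbb N$ and $\varepsilon_0,C>0$ with the following property.*

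*Suppose that the smooth data $(U_0^\pm,\varphi_0)$ at $t=1$ agree with (1.3) for $|X|\ge R_0$, are compatible in the sense of Definition 4.1, and satisfy*

$$\varepsilon:=\sum_\pm\|U_0^\pm-\bar U^\pm(1)\|_{C^M}+\|\varphi_0\|_{C^M}\le\varepsilon_0 .$$

*Then (1.1)–(1.2) has a unique regular solution on $[1,\infty)$ with these data. Moreover, there are functions $\varphi_\infty(Y')$ and $\mathcal U^\pm_\infty(Y)$ with*

$$\|\varphi_\infty\|_{C^m}+\|\mathcal U_\infty^\pm-(\bar\rho,\bar p,\bar B)^\pm\|_{L^\infty}\le C\varepsilon$$

*such that, for all $t\ge1$, $\pm Y_3>0$ and $X=(tY',\,tY_3+\varphi(t,tY'))$,*

$$
\begin{aligned}
\big\|t^{-1}\varphi(t,t\,\cdot)-\varphi_\infty\big\|_{C^m}+\big|v^\pm(t,X)-t^{-1}(X+\bar u^\pm)\big|&\le C\varepsilon\, t^{-\beta-\sigma},\\
\big|(t^3\varrho,\,t^{3\gamma}P,\,t^2H)^\pm(t,X)-\mathcal U^\pm_\infty(Y)\big|+\big|t\nabla v^\pm(t,X)-I\big|&\le C\varepsilon\,t^{-\sigma}.
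\end{aligned}\tag{1.12}
$$

The nonlinear theory of compressible vortex sheets has so far been local in time. Coulombel–Secchi [6] constructed supersonic vortex sheets for the two-dimensional isentropic Euler equations, and Morando–Trebeschi–Wang [15] treated nonisentropic flows. In three dimensions, Chen–Wang [4] and Trakhinin [23] proved the short-time existence of current-vortex sheets, following the linear analysis in [22]. The two-dimensional MHD problem was solved by Morando–Secchi–Trebeschi–Yuan [14]. Zhang [24] obtained estimates without loss of regularity and justified the incompressible limit.

For *incompressible* MHD in two dimensions, global current-vortex sheets were constructed by Cai–Lei [3], and global plasma–vacuum interfaces by Cai [2]. A compressible flow also needs a mechanism that prevents shocks. Expansion provides one, as shown by Serre [20] and Grassin [10] for smooth gas flows, and by Hadžić–Jang [11] and Shkoller–Sideris [21] for a gas surrounded by vacuum. Global results for discontinuous flows, such as that of Ginsberg–Rodnianski [9], mostly concern irrotational shocks; see the discussion in [13]. We know of no earlier global-in-time stability theorem for multidimensional vortex sheets or current-vortex sheets in an unsteady compressible flow without dissipation.

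The local theorems do not apply to (1.11) up to $\tau=0$. The friction coefficient $\nu/|\tau|$ is not integrable. For $\gamma\neq4/3$, the velocity jump allowed by the stability condition shrinks like $|\tau|^\delta$. Also, waves emitted by the front at late times stay in a layer of width $|\tau|$, so normal derivatives must be allowed to blow up.

We first prove linear estimates with a growth rate $|\tau|^{-K}$ that does not depend on the number of derivatives. The symmetrization is a Lagrangian version of Trakhinin's secondary symmetrization [22]. The missing normal derivatives come from evolution equations that contain only tangential derivatives. These play the role of the vorticity and entropy equations in [6, 15], and they lead to the anisotropic count of derivatives due to S. Chen [5]. A maximum estimate for a one-dimensional transmission problem then improves the growth to decay in finitely many steps. Exchanging derivatives for a better rate is a familiar device for singular evolution problems; compare [17].

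The range of $\gamma$ has the following heuristic explanation, which is not used in the proof. Condition (1.5) compares the velocity jump with a speed that decays like $t^{-\max\{1,\,3\gamma-3\}/2}$. A perturbation exerts different tangential forces on the two sides and produces a jump of order $t^{-2\beta}$, up to a logarithm. The second power decays faster than the first precisely when $7/6<\gamma<5/3$. We make no claim for other exponents, including the endpoints. We also point out that state (1.3), like the constant states of the local theory, has infinite mass.

In §2 we linearize (1.11) and put the result in symmetric form. The tame estimate is proved in §3. An approximate solution is constructed in §4, and the proof of Theorem 1.1 is completed in §5.

## 2. The Linearized Problem and Reformulation

From now on we fix $\theta$ such that

$$
\delta<\theta<1,\qquad \sigma\le\beta\theta,\qquad \theta\le2\delta\ \text{ if }\delta>0. \tag{2.1}
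$$

### 2.1. Weighted spaces and norms

Functions are pairs $f^\pm$ defined on $[-1,0)\times\{\pm x_3\ge0\}$. Functions on $\Sigma=[-1,0)\times\{x_3=0\}$ are identified with functions independent of $x_3$. We write $\partial=(\partial_\tau,\partial_1,\partial_2,\partial_3)$ and, for $\alpha\in\mathbb N^4$,

$$
Z^\alpha=|\tau|^{\alpha_0+\alpha_3}\partial^\alpha,\qquad \langle\alpha\rangle=\alpha_0+\alpha_1+\alpha_2+2\alpha_3,\qquad \|f\|_{n,\mu}=\sum_{\langle\alpha\rangle\le n}\sup|\tau|^{-\mu}|Z^\alpha f| . \tag{2.2}
$$

Let $\mathcal X_\mu$ be the space of smooth functions for which all these norms are finite. Let $\mathcal F_\mu$ be the subspace of functions that *vanish in the past*, that is, to infinite order at $\tau=-1$. The space $C_b^\infty$ of time-independent pairs is graded by $\sum_{\langle\alpha\rangle\le n}\sup|\partial^\alpha f|$. With $\mathcal If=\int_{-1}^\tau f\,ds$, one checks directly that

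$$
\mathcal X_\mu\mathcal X_{\mu'}\subset\mathcal X_{\mu+\mu'},\quad \nabla'\mathcal X_\mu\subset\mathcal X_\mu,\quad \partial\mathcal X_\mu\subset\mathcal X_{\mu-1},\quad \mathcal I\mathcal X_{\mu-1}\subset\mathcal X_{\min\{\mu,0\}}\ \ (\mu\ne0). \tag{2.3}
$$

**Lemma 2.1.** *The spaces $\mathcal X_\mu$, $\mathcal F_\mu$, $C_b^\infty$, their analogues on $\Sigma$, and their subspaces $\{[f]=0\}$ are tame in the sense of Hamilton [12]. In each of them, if $\Lambda\ge1$, $\|f\|_{\ell+2}\le1$ and $\|f\|_{n+\ell+2}\le\Lambda^n$, then*

$$
\|f\|_j\le C_{n,\ell}\,\Lambda^{(j-\ell)_+}\qquad\text{for }j\le n+\ell . \tag{2.4}
$$

*Proof.* Let $f\in\mathcal X_\mu$. Extend each of $f^\pm$ across $x_3=0$ and $\tau=-1$ by Seeley's operator [19]. Choose $\chi_0\in C_c^\infty(-2,-\frac12)$ with $\sum_{i\ge0}\chi_0(2^i\tau)=1$ on $[-1,0)$, and set

$$f_i(\tau,x)=2^{i\mu}\chi_0(\tau)f(2^{-i}\tau,x',2^{-i}x_3).$$

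Let $(\mathsf P_l)_{l\ge0}$ be a Littlewood–Paley decomposition on $\mathbb R^4$ for the dilation $\operatorname{diag}(2,2,2,4)$. Bernstein's inequalities give

$$\sup_i\|\mathsf P_lf_i\|_{L^\infty}\le C2^{-l(n-1)}\|f\|_{n,\mu},\qquad \|f\|_{n,\mu}\le C\sum_l2^{ln}\sup_i\|\mathsf P_lf_i\|_{L^\infty}.$$

Thus $f\mapsto(\mathsf P_lf_i)$ maps $\mathcal X_\mu$ tamely into the exponentially decreasing sequences of a Banach space. To get a tame left inverse, apply slightly wider frequency and time cutoffs, undo the scalings, sum and restrict. Hence $\mathcal X_\mu$ is tame.

Under the hypotheses of (2.4), we have $\|\mathsf P_lf_i\|_{L^\infty}\le C2^{-l(\ell+1)}\min\{1,(2^{-l}\Lambda)^n\}$. Summation in $l$ gives (2.4). The same argument applies on $\Sigma$ and, without the time decomposition, to $C_b^\infty$.

Extension by zero embeds $\mathcal F_\mu$ in the space $\mathcal X_\mu$ over $[-2,0)$. A tame left inverse subtracts from $f$ the Seeley extension of $f|_{\tau\le-1}$, cut off near $\tau=-1$. Finally, $(f^+,f^-)\mapsto(f^+-[f],f^-)$ is a tame projection onto $\{[f]=0\}$. ∎

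### 2.2. The linearized problem

A *basic state* is a small element

$$\mathfrak b=(\rho_*-\bar\rho,\ p_*-\bar p,\ B_*-\bar B',\ \Phi_0-x_3;\ W)\in C_b^\infty\times\mathcal X_\theta,\qquad [\Phi_0]=[W_3]=0 .$$

Its norms are denoted by $\|\mathfrak b\|_n$. It determines

$$\Theta=\big(x'-\mathcal I(|\tau|^\nu)\,\bar u',\ \Phi_0\big)+\mathcal IW$$

and hence the fields (1.10). The state $\mathfrak b=0$ corresponds to (1.3). A basic state need not solve (1.11).

Consider the algebra $\mathcal A=\{c\in\mathcal X_0:\partial c\in\mathcal X_{\theta-1}\}$. It contains $\mathcal X_\theta$. It contains $\kappa_1^2,\kappa_2^2$ by (2.1), and $\partial\Theta$ by (2.3). Therefore

$$
h,\ N,\ \rho,\ p,\ B,\ q,\ k\in\mathcal A,\qquad u\in\mathcal X_\theta,\qquad\text{where }k:=\kappa_1^2\gamma p+\kappa_2^2|B|^2. \tag{2.5}
$$

The function $k$ is bounded below, since one of $\kappa_1,\kappa_2$ equals $1$. By (1.10), $q$ is a function of $\kappa_i^2,\nabla'\Theta,h,a,x_3$, and $\partial q/\partial h=-k/h$. Thus

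$$
\mathbb L=\rho\,\mathsf M\Big(\partial_\tau+\frac\nu{|\tau|}\Big)\partial_\tau\Theta-\frac{k}{h^2}N\,\partial_3^2\Phi+c_1\,\nabla'\partial\Theta+c_2 . \tag{2.6}
$$

The coefficients $\rho\mathsf M$, $kh^{-2}N$, $c_1$, $c_2$ are smooth functions of $\kappa_i^2$, of $\partial\Theta$, and of $\rho_*,p_*,B_*$ and their first derivatives at $(a,x_3)$. In particular $\mathbb L,\mathbb B\in\mathcal X_{\theta-1}$.

Let a dot denote the derivative with respect to $W$ in a direction $\dot W$ that vanishes in the past. Write $\dot\Theta=\mathcal I\dot W=(\dot a,\psi)$. The linearized problem is

$$
\dot{\mathbb L}=f,\qquad [\psi]=0,\qquad \dot{\mathbb B}=g . \tag{2.7}
$$

The notation $\mathcal X_\mu\cdot(f_1,f_2,\dots)$ stands for a linear combination of the components of $f_1,f_2,\dots$, with coefficients in $\mathcal X_\mu$ determined by the basic state. Differentiating (2.6) and $\partial_\tau q$, we find

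$$
\begin{gathered}
\dot{\mathbb L}=\rho\,\mathsf M\Big(\partial_\tau+\frac\nu{|\tau|}\Big)\dot W-\frac k{h^2}N\,\partial_3^2\psi+\mathcal R_1,\qquad \dot{\mathbb B}=-\Big[\frac kh\,\partial_3\partial_\tau\psi\Big]+[\mathcal R_2],\\
\mathcal R_1,\mathcal R_2\in\mathcal X_0\cdot\nabla'\partial\dot\Theta+\mathcal X_{\theta-1}\cdot(\dot\Theta,\partial\dot\Theta).
\end{gathered}\tag{2.8}
$$

This form will give the decay. The energy estimates require another one.

### 2.3. Reformulation

Following [8], we use the displacement $\xi=\mathsf M\dot\Theta$, for which $\xi\cdot N=\psi$. Put $r=\partial_B\xi$ and $d=\nabla_y\cdot\xi$. The variation of a quantity $c$ at fixed labels $(a,x_3)$ is $\Delta c=\dot c+\xi'\cdot\nabla'c$. The operator $\Delta$ commutes with $D$, and (1.10) gives

$$\Delta u=D\xi,\quad \Delta\rho=-\rho d,\quad \Delta p=-\gamma pd,\quad \Delta B=r-Bd,\quad \Delta\partial_B=\partial_B\Delta-d\,\partial_B .$$

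The variation of $q$ at fixed $y$, which is Alinhac's good unknown [1], equals

$$
Q:=\dot q-\frac{\partial_3q}{h}\psi=-kd+\kappa_2^2B\cdot r-\xi\cdot\nabla_yq . \tag{2.9}
$$

We have $\dot{\mathbb L}=\Delta\mathbb L-\xi'\cdot\nabla'\mathbb L$ and $\Delta\nabla_yq=\nabla_yQ+(\nabla_y^2q)\xi$. By (2.5), problem (2.7) therefore reads

$$
\rho D^2\xi+\nabla_yQ-\kappa_2^2\,\partial_B(r-Bd)=f+\mathcal X_{-1}\cdot D\xi+\mathcal X_{\theta-1}\cdot d+\mathcal X_{-2}\cdot\xi, \tag{2.10}
$$

$$
[\psi]=0,\qquad [Q]=\mathcal Ig-\mathfrak a\psi,\qquad \mathfrak a:=[h^{-1}\partial_3q]\in\mathcal X_{\theta-1}. \tag{2.11}
$$

Define $\lambda^\pm(\tau,x')\in\mathcal X_\theta$ by $[u']=[\lambda B']$ on $\Sigma$, and put

$$w=u-\lambda B,\qquad \mathcal T=D-\lambda\partial_B=\partial_\tau+w'\cdot\nabla',\qquad z=\mathcal T\xi-E\xi,$$

where $E\xi=\xi\cdot\nabla_yw-(\nabla_y\cdot w)\xi$. Then $[w']=0$ and $E\in\mathcal X_{\theta-1}$. The induction equation gives $\mathcal T\partial_B-\partial_B\mathcal T=e\,\partial_B$, with $e=\partial_B\lambda-\nabla_y\cdot u\in\mathcal X_{\theta-1}$. Applying $\partial_B$ and $\nabla_y\cdot$ to the definition of $z$, we obtain

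$$
\mathcal T\xi=z+E\xi,\qquad \mathcal Tr=\partial_Bz+(E+e)r+(\partial_BE)\xi,\qquad \mathcal Td=\nabla_y\cdot z-(\nabla_y\cdot w)d . \tag{2.12}
$$

Since $w_3=\mathcal T\Phi$, we have $\mathcal T\partial_i\Phi=N\cdot\partial_iw$ for $i=1,2$. It follows that

$$
z_N:=z\cdot N=\partial_\tau\psi+\nabla'\cdot(w'\psi). \tag{2.13}
$$

For functions vanishing in the past, $[\psi]=0$ is therefore equivalent to $[z_N]=0$.

Let $\equiv$ denote equality modulo $\mathcal X_{-2}\cdot\xi+\mathcal X_{-1}\cdot z+\mathcal X_{\theta-1}\cdot(r,d)$. From $D\xi=z+\lambda r+E\xi$ and (2.12),

$$D^2\xi\equiv\mathcal Tz+2\lambda\partial_Bz+\lambda^2\partial_Br .$$

Insert this in (2.10) and eliminate $\partial_Bd$ by (2.9). Also apply $\mathcal T$ to (2.9) and use (2.12). With $b=\kappa_2^2B/k$, the result is

$$
\begin{aligned}
&\rho\mathcal Tz+2\rho\lambda\partial_Bz+\nabla_yQ-b\,\partial_BQ-\mathsf C\,\partial_Br\equiv f,\qquad \mathsf C:=(\kappa_2^2-\rho\lambda^2)I-k\,b\otimes b,\\
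&k^{-1}\mathcal TQ+\nabla_y\cdot z-b\cdot\partial_Bz\equiv0 .
\end{aligned}\tag{2.14}
$$

Let $\pi$ be the orthogonal projection onto $B$, and let $\tilde\lambda=|\tau|^{-\delta}\lambda\in\mathcal X_0$. Then $\mathsf C=S^2$, where

$$S=s_\perp(I-\pi)+s_\parallel\pi,\qquad s_\perp=\kappa_2\big(1-\kappa_1^2\rho\tilde\lambda^2\big)^{1/2},\qquad s_\parallel=\kappa_1\kappa_2\Big(\frac{\gamma p}{k}-\rho\tilde\lambda^2\Big)^{1/2}.$$

For a small basic state, $|\lambda-|\tau|^\nu\bar\lambda|$ is bounded by a small multiple of $|\tau|^\theta$. Moreover $\delta<\theta<\nu$ and $k\le\gamma p+|B|^2$. Hence, by (1.5), both radicands are bounded below by a positive constant. Since $\mathcal T\pi\in\mathcal X_{\theta-1}$ and $\theta>\delta$, we get

$$
S\in\mathcal X_0,\qquad S^{-1}\in\mathcal X_{-\delta},\qquad (\mathcal TS)S^{-1}\in\mathcal X_{-1}. \tag{2.15}
$$

Our new unknown is $V=(Q,\ z_N,\ z',\ Sr,\ \xi/|\tau|)\in\mathbb R^{10}$.

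**Lemma 2.2.** *For smooth functions vanishing in the past, (2.7) is equivalent to*

$$
\mathcal LV:=A_0\partial_\tau V+\sum_{i=1}^3A_i\partial_iV+|\tau|^{-1}A_4V=F, \tag{2.16}
$$

$$
[z_N]=0,\qquad [Q]=\mathcal Ig-\mathfrak a\psi . \tag{2.17}
$$

*Here $A_0,\dots,A_3$ are symmetric, $A_0\in\mathcal A$ is uniformly positive definite, $A_1,A_2,A_4\in\mathcal X_0$, $A_3V=(z_N,Q,0,\dots,0)$, and $F\in\mathcal X_0\cdot f$.*

*For any $f$, every solution of (2.16) with $[z_N]=0$ that vanishes in the past satisfies $[\psi]=0$ and*

$$
\mathcal T\xi,\ \partial_B\xi,\ \nabla_y\cdot\xi\in\mathcal X_{-\delta}\cdot V . \tag{2.18}
$$

*Proof.* By (2.9) and (2.15), the map $(\xi,z,r,d)\mapsto V$ is invertible and $r,d\in\mathcal X_{-\delta}\cdot V$. Since $\theta>\delta$, all terms suppressed by $\equiv$ lie in $\mathcal X_{-1}\cdot V$. By (2.12) and (2.15), so do

$$\mathsf C\partial_Br-S\partial_B(Sr),\qquad \mathcal T(Sr)-S\partial_Bz,\qquad \mathcal T(\xi/|\tau|).$$

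Together with (2.14), this gives a symmetric system for $(Q,z,Sr,\xi/|\tau|)$. Write $z=\mathsf J(z_N,z')$, so that $\mathsf J\in\mathcal A$ and $\mathsf J^{\mathsf T}N=(1,0,0)$. Multiply the equation for $z$ by $h\mathsf J^{\mathsf T}$ and the others by $h$. This yields (2.16) with $A_0=h\operatorname{diag}(k^{-1},\rho\mathsf J^{\mathsf T}\mathsf J,I,I)$.

Conversely, let $V$ solve (2.16), and define $\xi,z,r,d$ from $V$ algebraically. Then (2.12) and (2.14) hold. By (2.12), $r-\partial_B\xi$ and $d-\nabla_y\cdot\xi$ solve homogeneous transport equations along $\mathcal T$, so they vanish. This gives (2.18) and (2.10). The boundary conditions correspond by (2.13). ∎

## 3. Well-posedness of the Linearized Problem

This section proves the following result on the whole interval $[-1,0)$.

**Theorem 3.1.** *There are $\ell_0\in\mathbb N$ and $\varepsilon_1>0$ such that, if $\|\mathfrak b\|_{\ell_0}\le\varepsilon_1$ and $(f,g)\in\mathcal F_{\theta-1}\times\mathcal F_{\theta-1}(\Sigma)$, then (2.7) has a unique solution $\dot W\in\mathcal F_\theta$. For all $n\ge1$,*

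$$
\|\dot W\|_{n,\theta}\le C_n\Big(\|(f,g)\|_{n+\ell_0,\theta-1}+\|\mathfrak b\|_{n+\ell_0}\|(f,g)\|_{\ell_0,\theta-1}\Big). \tag{3.1}
$$

*If $(f,g)$ vanishes for $\tau\le\tau_0$, then so does $\dot W$.*

### 3.1. Conventions for tame estimates

Fix $n$, normalize $\|(f,g)\|_{\ell_0,\theta-1}=1$, and define $\Lambda\ge1$ by

$$\Lambda^n=1+\|\mathfrak b\|_{n+\ell_0}+\|(f,g)\|_{n+\ell_0,\theta-1}.$$

Constants $C$ may depend on $n$ and $\ell_0$, but not on $\Lambda,\mathfrak b,f,g$. We say that $c\in\mathcal X_\mu$ *at level* $\ell$ if $\|c\|_{j,\mu}\le C\Lambda^{(j-\ell)_+}$ for $j\le n+\ell$. By (2.4), $\mathfrak b,f,g$ are at level $\ell_0-2$. To prove (3.1), it suffices to show that $\dot W\in\mathcal X_\theta$ at some nonnegative level.

For $\ell\ge1$ one has

$$
(i-\ell)_++(j-\ell)_+\le(l-\ell)_+\qquad\text{if } i,j\le l\text{ and } i+j\le l+1 . \tag{3.2}
$$

By the formulas of Leibniz and Faà di Bruno, products and smooth functions preserve the level. So do compositions such as $\rho_*(a,x_3)$. Indeed, $Z^\alpha$ of this function is a sum of terms

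$$|\tau|^j(\partial_a^i\partial_3^j\rho_*)\,Z^{\alpha^1}a\cdots Z^{\alpha^i}a,\qquad \alpha^l\ne0,\quad 2j+\sum_l\langle\alpha^l\rangle=\langle\alpha\rangle,$$

and $(i+2j-\ell)_++\sum_l(\langle\alpha^l\rangle-\ell)_+\le(\langle\alpha\rangle-\ell)_+$. Traces and $\mathcal I$ also preserve the level, and a derivative lowers it by at most $2$.

Consequently all coefficients and sources of §2 lie in the stated spaces at a common level $\ell$, where $\ell_0-\ell$ is an absolute constant. We take $\ell_0$ large; it is fixed in §3.5.

For $x_0\in\mathbb R^3$ let $\omega(x)=(1+|x-x_0|^2)^{-1}$. Then $\omega\in L^2(\mathbb R^3)$ and $|\partial^\alpha\omega|\le C\omega$. Define

$$|V(\tau)|_j=\sum_{\alpha_3=j,\ \langle\alpha\rangle\le n+\ell}\Lambda^{-(\langle\alpha\rangle-\ell)_+}\|\omega Z^\alpha V(\tau)\|_{L^2}.$$

All estimates below are uniform in $x_0$. We call $V$ *admissible* if it vanishes in the past and $\omega V^\pm\in H^\infty([-1,\tau_0]\times\mathbb R^3_\pm)$ for every $\tau_0<0$. This notion does not depend on $x_0$.

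### 3.2. A priori estimates

**Lemma 3.2** (Estimate of tangential derivatives). *There is $K\ge1$, independent of $n$ and $\ell_0$, such that the following holds. If $V$ and $G$ are admissible, $\mathcal LV=F$, $[z_N]=0$ and $[Q]=[G]$, then*

$$|V(\tau)|_0\le C\int_{-1}^\tau\Big|\frac s\tau\Big|^K\big(|F|_0+|\partial G|_0+|s|^{-1}|G|_0\big)\,ds .$$

*Proof.* Subtract $G$ from $Q$. Since $|G(\tau)|_0\le\int_{-1}^\tau|\partial G|_0\,ds$, this reduces the proof to the case $G=0$. For $\alpha_3=0$,

$$
\mathcal LZ^\alpha V+\alpha_0|\tau|^{-1}A_0Z^\alpha V=Z^\alpha F+\mathcal C_\alpha . \tag{3.3}
$$

Let $e_0,\dots,e_3$ be the unit multi-indices. As $A_3$ is constant, $\mathcal C_\alpha$ is a linear combination, over $0\ne\alpha'\le\alpha$ and $i=1,2$, of

$$
|\tau|^{-1}Z^{\alpha'}A_0\,Z^{\alpha-\alpha'+e_0}V,\qquad Z^{\alpha'}A_i\,Z^{\alpha-\alpha'+e_i}V,\qquad Z^{\alpha'}(|\tau|^{-1}A_4)\,Z^{\alpha-\alpha'}V . \tag{3.4}
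$$

The powers of $\Lambda$ in these products are accounted for by (3.2).

Define the *rank* $\operatorname{rk}\alpha=\alpha_0+2\alpha_1+2\alpha_2$. The first term in (3.4) with $\alpha'=e_0$ has a coefficient of size $|\tau|^{\theta-1}$, because $A_0\in\mathcal A$. The second term has a coefficient of size $1$. Every other term has a coefficient of size $|\tau|^{-1}$ and contains a derivative of $V$ of rank less than $\operatorname{rk}\alpha$.

Multiply (3.3) by $\omega^2Z^\alpha V$ and integrate in $x$. The boundary term is the integral of $\omega^2[Z^\alpha Q\,Z^\alpha z_N]=0$, and the term with $\alpha_0$ has the favorable sign. For $0<\eta<1$ put

$$\mathcal E=\sum_\alpha\eta^{\operatorname{rk}\alpha}\Lambda^{-(\langle\alpha\rangle-\ell)_+}\|\omega A_0^{1/2}Z^\alpha V\|_{L^2}.$$

We obtain

$$\frac{d\mathcal E}{d\tau}\le\Big(\frac{K_0+C\eta}{|\tau|}+C_\eta|\tau|^{\theta-1}\Big)\mathcal E+C|F|_0 ,$$

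where $K_0$ depends only on uniform bounds for $A_4$ and $A_0^{-1}$. Choose $\eta$ with $C\eta\le1$. Since $|\tau|^{\theta-1}$ is integrable, Gronwall's lemma gives the claim with $K=K_0+1$. ∎

**Lemma 3.3** (Estimate of normal derivatives). *Let $V$ be admissible with $\mathcal LV=F$, and let $j\geq1$. Put $\mathcal Y_j=\sum_{i<j}|V|_i+|\tau|\sum_{i\le j}|F|_i$. Then*

$$|V(\tau)|_j\le C\mathcal Y_j(\tau)+C\int_{-1}^\tau\Big|\frac s\tau\Big|^K\mathcal Y_j(s)\,\frac{ds}{|s|}.$$

*Proof.* Split $V=(V^{\rm nc},V^{\rm c})$ with $V^{\rm nc}=(Q,z_N)$. The first two rows of (2.16) give

$$
\partial_3V^{\rm nc}\in\mathcal X_0\cdot\big(\partial_\tau V,\ \nabla'V,\ V/|\tau|,\ F\big). \tag{3.5}
$$

This replaces a normal derivative, which counts twice in $\langle\alpha\rangle$, by a tangential one. Hence $C\mathcal Y_j$ bounds $|V^{\rm nc}|_j$ and also $|\,|\tau|\partial_\tau V^{\rm nc}|_j+|\nabla'V^{\rm nc}|_j$.

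The other rows form a symmetric hyperbolic system for $V^{\rm c}$ that contains no $\partial_3$. Its source lies in $\mathcal X_0\cdot(F,\partial_\tau V^{\rm nc},\nabla'V^{\rm nc},V^{\rm nc}/|\tau|)$, so its $|\cdot|_j$ norm is at most $C\mathcal Y_j/|\tau|$. Apply $Z^\alpha$ with $\alpha_3=j$. We get (3.3)–(3.4) for this system, with the damping coefficient $\alpha_0+j$ in place of $\alpha_0$. The commutator terms with $\alpha'_3\ge1$ contribute at most $C\mathcal Y_j/|\tau|$. Those with $\alpha_3'=0$ are handled by the weights $\eta^{\operatorname{rk}\alpha}$, as in Lemma 3.2. No boundary term occurs, and the same Gronwall argument bounds $|V^{\rm c}|_j$. ∎

The next lemma handles the term $\mathfrak a\psi$ in (2.17). Because the two magnetic fields are not collinear, every tangential frequency is controlled from at least one side.

**Lemma 3.4** (Lifting of the front). *Let $V$ be an admissible solution of (2.16), for some $f$, with $[z_N]=0$. There is an admissible $G$ such that $[G]=\mathfrak a\psi$ and*

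$$|\partial G|_0+|\tau|^{-1}|G|_0\le C|\tau|^{\theta-\delta-1}|V|_0 .$$

*Proof.* Since $\bar B^+\times\bar B^-\ne0$, there are smooth symbols $\chi^\pm(\varpi)$ on $\mathbb R^2$, homogeneous of degree zero for $|\varpi|\geq1$, such that

$$\chi^++\chi^-=1,\qquad |\varpi|\le C(1+|\bar B'^{\pm}\cdot\varpi|)\ \text{ on }\operatorname{supp}\chi^\pm .$$

Let $\Pi^\pm$ be the corresponding Fourier multipliers in $x'$. We use $\Pi=\Pi^\pm$ on the side $\pm$. The commutators of $\Pi$ with $\partial_B$ and $\mathcal T$ have order zero, so they are uniformly bounded on $L^2$. For any smooth vector field $\zeta$ we have, in $L^2$ at a fixed time,

$$\|\nabla'\Pi\zeta\|\le C\big(\|\partial_B\zeta\|+\|\zeta\|+\sup|B-\bar B|\,\|\nabla'\Pi\zeta\|\big).$$

The last term is absorbed if $\varepsilon_1$ is small. Furthermore,

$$\partial_3\Pi\zeta_3=\Pi\operatorname{div}_x\zeta-\nabla'\cdot\Pi\zeta',\qquad \partial_\tau\Pi\zeta=\mathcal T\Pi\zeta-w'\cdot\nabla'\Pi\zeta .$$

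Therefore

$$
\|\partial\,\Pi\zeta_3\|\le C\|(\zeta,\ \mathcal T\zeta,\ \partial_B\zeta,\ \operatorname{div}_x\zeta)\| . \tag{3.6}
$$

Now take $\zeta=\omega\,(h\xi',\psi)$. Since $\operatorname{div}_x(h\xi',\psi)=h\nabla_y\cdot\xi$, it follows from (2.18) that

$$\zeta\in\omega\,\mathcal X_1\cdot V,\qquad \mathcal T\zeta,\ \partial_B\zeta,\ \operatorname{div}_x\zeta\in\omega\,\mathcal X_{-\delta}\cdot V .$$

Apply (3.6) to $\partial^\alpha\zeta$ with $\alpha_3=0$, and multiply by $|\tau|^{\alpha_0}$. The commutators with $\mathcal T$ and $\partial_B$ consist of terms $Z^{\alpha'}(w',B')\,Z^{\alpha-\alpha'}\nabla'\zeta$ with $\alpha'\ne0$, to which (3.2) applies. Thus $\tilde\psi=\omega^{-1}\Pi\zeta_3$ satisfies

$$|\tilde\psi|_0\le C|\tau||V|_0,\qquad |\partial\tilde\psi|_0\le C|\tau|^{-\delta}|V|_0 .$$

Since $[\psi]=0$, we have $\tilde\psi^++\tilde\psi^-=\psi$ on $\Sigma$. As $\mathfrak a\in\mathcal X_{\theta-1}$, the function $G^\pm=\pm\mathfrak a\tilde\psi^\pm$ has the required properties. ∎

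### 3.3. Existence with polynomial growth

We use the following classical result of Rauch [16] and Secchi [18]. Consider a symmetric hyperbolic system in a half-space, on a finite time interval. Assume that its coefficients are bounded with all their derivatives, that the boundary matrix has constant rank, and that the boundary conditions are maximally nonnegative. Then every $H^\infty$ source vanishing in the past gives a unique $H^\infty$ solution vanishing in the past. (The statements for bounded domains carry over by the finite speed of propagation.)

After reflection of the lower half-space, this result applies to the system for $\omega V$ with $[z_N]=[Q]=0$. Indeed, the boundary form $2[Qz_N]$ has signature $(2,2)$ and vanishes on that subspace of codimension two. A prescribed jump $[Q]$ is removed by subtracting it from $Q^+$.

**Proposition 3.5.** *Problem (2.16)–(2.17) has a unique admissible solution. It belongs to $\mathcal X_{-K-2}$ at level $\ell-4$, and it vanishes for $\tau\le\tau_0$ if $(f,g)$ does.*

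*Proof.* Let $V_0=0$. Let $V_{i+1}$ be the admissible solution of (2.16) with $[z_{N}]=0$ and $[Q]=\mathcal Ig-\mathfrak a\psi_i$. Put $\mathsf y_i=|\tau|^K|V_{i+1}-V_i|_0$.

Lemma 3.2 with $(G^+,G^-)=(\mathcal Ig,0)$ gives $\mathsf y_0\le C$. For $i\ge1$, Lemmas 3.2 and 3.4 give

$$\mathsf y_i(\tau)\le C\int_{-1}^\tau|s|^{\theta-\delta-1}\mathsf y_{i-1}(s)\,ds .$$

The kernel is integrable on $(-1,0)$ because $\theta>\delta$. Hence $\mathsf y_i\le C^{i+1}/i!$. By Lemma 3.3 and induction on $j$,

$$|V_{i+1}-V_i|_j\le C^{i+1}|\tau|^{-K-1}/i! .$$

The iterates do not depend on $n$, which is arbitrary. They therefore converge to an admissible solution, and $|V|_j\le C|\tau|^{-K-1}$. Uniqueness and the last assertion follow from Lemmas 3.2 and 3.4 and Gronwall's lemma.

Finally, Sobolev's inequality on a box with sides $1,1,|\tau|$ and a vertex at $x_0$ gives

$$|Z^\alpha V(\tau,x_0)|\le C|\tau|^{-1/2}\sum_{\alpha'\le(0,1,1,1)}\|\omega Z^{\alpha+\alpha'}V(\tau)\|_{L^2}.$$

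As $x_0$ is arbitrary, $V\in\mathcal X_{-K-2}$ at level $\ell-4$. ∎

### 3.4. Improvement of the rate

**Lemma 3.6.** *Let $\varsigma>0$, and let $c,\mathfrak k\in\mathcal A$ be bounded below by positive constants. Suppose that $\Xi=(\Xi_1,\Xi_2)\in\mathcal F_{-\varsigma-\theta}$ satisfies*

$$
\partial_\tau\Xi_1-c\,\partial_3\Xi_2,\quad \Big(\partial_\tau+\frac\nu{|\tau|}\Big)\Xi_2-c\,\partial_3\Xi_1\ \in\mathcal X_{-\varsigma-1}, \tag{3.7}
$$

$$
[c\,\Xi_1],\ [\mathfrak k\,\Xi_2]\in\mathcal X_{-\varsigma}. \tag{3.8}
$$

*Then $\Xi\in\mathcal X_{-\varsigma}$. If the hypotheses hold at level $\ell'+2\geq3$, the conclusion holds at level $\ell'$.*

*Proof. Step 1: a half-line.* Fix $x'$ and consider $x_3\ge0$. Suppose that the expressions in (3.7) are bounded by $A|\tau|^{-\varsigma-1}$, and that one of $\Xi_1,\Xi_2$ is bounded by $A|\tau|^{-\varsigma}$ at $x_3=0$. We claim that $|\Xi|\le CA|\tau|^{-\varsigma}$.

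The functions $\Xi_l=\Xi_2+\Xi_1$ and $\Xi_r=\Xi_2-\Xi_1$ satisfy

$$\Big|\Big(\partial_\tau-c\partial_3+\frac\nu{2|\tau|}\Big)\Xi_l\Big|\le\frac{\nu|\Xi_r|}{2|\tau|}+\frac{2A}{|\tau|^{\varsigma+1}},\qquad \Big|\Big(\partial_\tau+c\partial_3+\frac\nu{2|\tau|}\Big)\Xi_r\Big|\le\frac{\nu|\Xi_l|}{2|\tau|}+\frac{2A}{|\tau|^{\varsigma+1}} .$$

At $x_3=0$ we have $|\Xi_r|\le|\Xi_l|+2A|\tau|^{-\varsigma}$. A backward characteristic of $\Xi_l$ moves away from the boundary. If a backward characteristic of $\Xi_r$ meets the boundary, we continue it by one of $\Xi_l$.

Let $\mathfrak m$ be the supremum of $|\tau|^\varsigma\max\{|\Xi_l|,|\Xi_r|\}$ over $\tau\le\tau_0<0$; it is finite. Integration along these paths gives

$$|\Xi_l|,\ |\Xi_r|\le2A|\tau|^{-\varsigma}+\int_{-1}^\tau\Big|\frac\tau s\Big|^{\nu/2}\Big(\frac\nu2\mathfrak m+2A\Big)|s|^{-\varsigma-1}ds .$$

Hence $\mathfrak m\le\frac{\nu}{\nu+2\varsigma}\mathfrak m+CA$, which proves the claim. For constant $c$, the argument also works within the cone $0\le x_3\le2c|\tau|$, since the paths do not leave it.

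*Step 2: the transmission problem.* Suppose now that the expressions in (3.7) and (3.8) are bounded by $A|\tau|^{-\varsigma-1}$ and $A|\tau|^{-\varsigma}$, respectively, and that

$$|\Xi|+|\tau||\partial_3\Xi|\le A|\tau|^{-\varsigma-\theta}.$$

Since $c,\mathfrak k\in\mathcal A$, their traces have limits $c_0^\pm(x'),\mathfrak k_0^\pm(x')$ as $\tau\to0$. In the cones $|x_3|\le2c_0^\pm|\tau|$ we have $|c-c_0|+|\mathfrak k-\mathfrak k_0|\le C|\tau|^\theta$. There we may replace $c,\mathfrak k$ by $c_0,\mathfrak k_0$, at the cost of replacing $A$ by $CA$. The functions

$$\tilde\Xi^\pm(\tau,x_3)=(\Xi_1^\pm,\ \pm\Xi_2^\pm)(\tau,x',\pm c_0^\pm x_3),\qquad 0\le x_3\le2|\tau|,$$

then both satisfy the interior bounds of Step 1 with $c=1$. By (3.8), the first component of $c_0^+\tilde\Xi^+-c_0^-\tilde\Xi^-$ and the second component of $\mathfrak k_0^+\tilde\Xi^++\mathfrak k_0^-\tilde\Xi^-$ are bounded by $CA|\tau|^{-\varsigma}$ at $x_3=0$.

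Step 1 in the cone bounds these two independent combinations, and hence the traces of $\Xi^\pm$. Step 1 on each whole half-line, with the original $c$, now gives $|\Xi|\le CA|\tau|^{-\varsigma}$ everywhere.

*Step 3: derivatives.* For $\alpha_3=0$ and $\langle\alpha\rangle\le n+\ell'$ we prove

$$|Z^\alpha\Xi|\le C\Lambda^{(\langle\alpha\rangle-\ell')_+}|\tau|^{-\varsigma}$$

by induction on $\operatorname{rk}\alpha$. Divide (3.7) by $c$, and apply $\partial^\alpha$ to the result and to (3.8). As in (3.4), every commutator term involves a derivative of $\Xi$ of lower rank, except $\alpha_0\partial_\tau(c^{-1})\,\partial^\alpha\Xi$. This term is controlled by the hypothesis $\Xi\in\mathcal X_{-\varsigma-\theta}$, because $\partial_\tau c\in\mathcal X_{\theta-1}$.

By (3.2), Step 2 applies to $\partial^\alpha\Xi$, with exponent $\varsigma+\alpha_0$ and $A=C\Lambda^{(\langle\alpha\rangle-\ell')_+}$. This closes the induction. The normal derivatives are obtained by solving (3.7) for $\partial_3\Xi$ and using induction on $\alpha_3$. ∎

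### 3.5. Proof of Theorem 3.1

Lemma 2.2 and Proposition 3.5 give a solution of (2.7), its uniqueness, and the last assertion of the theorem. They also give $\dot\Theta=\mathsf M^{-1}\xi\in\mathcal X_{-K-1}$, so that $\dot W\in\mathcal F_{-K-2}$. We claim that, for $\mu<\theta$ with $\mu\ne0$,

$$
\dot W\in\mathcal F_\mu\quad\Longrightarrow\quad\dot W\in\mathcal F_{\mu'},\qquad \mu':=\min\{\mu,0\}+\theta, \tag{3.9}
$$

and that the level drops by at most an absolute constant.

By (2.3), $\dot\Theta$, $\partial\dot\Theta$ and $\nabla'\partial\dot\Theta$ lie in $\mathcal X_{\min\{\mu,0\}}$. Hence $\mathcal R_1,\mathcal R_2\in\mathcal X_{\mu'-1}$ in (2.8). Take the scalar product of the first equation in (2.8) with $N/\rho$. With $c^2=k|N|^2/(\rho h^2)$ and $\mathfrak k=k/h$, we get

$$F_1:=\Big(\partial_\tau+\frac\nu{|\tau|}\Big)\partial_\tau\psi-c^2\partial_3^2\psi\in\mathcal X_{\mu'-1},\qquad [\mathfrak k\,\partial_3\partial_\tau\psi]\in\mathcal X_{\mu'-1}.$$

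Put $\Xi=(c\,\partial_3^2\psi,\ \partial_3\partial_\tau\psi)$ and $\varsigma=1-\mu'>0$. By (2.3), $\Xi\in\mathcal F_{\mu-1}\subset\mathcal F_{-\varsigma-\theta}$. The two expressions in (3.7) equal $c^{-1}(\partial_\tau c)\Xi_1$ and $\partial_3F_1+(\partial_3c)\Xi_1$, and both lie in $\mathcal X_{-\varsigma-1}$. Since $[\psi]=0$, we also have $[c\,\Xi_1]=-[F_1]\in\mathcal X_{-\varsigma}$.

Lemma 3.6 therefore gives $\partial_3^2\psi\in\mathcal X_{\mu'-1}$. Returning to (2.8), we find $\partial_\tau(|\tau|^{-\nu}\dot W)\in\mathcal X_{\mu'-\nu-1}$. As $\mu'<1\le\nu$, (2.3) yields (3.9).

Start from $\mu=-(j+\frac12)\theta\le-K-2$, with $j\in\mathbb N$. After $j+2$ applications of (3.9) we reach $\dot W\in\mathcal F_\theta$. The number $j$ depends only on $K$ and $\theta$, so the total drop in level is independent of $n$ and $\ell_0$. Fix $\ell_0$ so large that all levels above remain at least $3$. Then $\|\dot W\|_{n,\theta}\le C\Lambda^n$, which is (3.1). ∎

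## 4. Approximate Solution

On each side of the initial front, equations (1.1) determine the formal Taylor series in $t-1$ of a solution with data $U_0^\pm$. The equation $\partial_t\varphi=v^\pm\cdot N$ then determines a formal series $\varphi^\pm$ with initial value $\varphi_0$.

**Definition 4.1.** The data are *compatible* if:

- $\nabla\cdot H_0^\pm=0$, and $H_0^\pm$ is tangent to the initial front;
- $\varphi^+=\varphi^-$, and the two total pressures on this formal front have the same Taylor series.

These conditions are necessary for a regular solution to exist. If $\varphi_0=0$ and the perturbation vanishes near $X_3=0$, they reduce to $\nabla\cdot H_0^\pm=0$.

Let $(\rho_0,p_0,u_0,B_0)$ and $\tilde\varphi_0$ denote the data and the front in the variables (1.7).

**Lemma 4.2.** *For compatible data with $\varepsilon$ small, there is $\Phi_0$ such that*

$$\Phi_0-x_3\in C_b^\infty,\qquad \|\Phi_0-x_3\|_{C^M}\le C\varepsilon,\qquad \Phi_0^\pm|_{x_3=0}=\tilde\varphi_0,$$

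*and $B_0$ is tangent to every graph $y_3=\Phi_0(y',x_3)$.*

*Proof.* The field lines of $B_0^\pm$ stay in $\{\pm(y_3-\tilde\varphi_0)\ge0\}$, and they can be parametrized by $s=y\cdot\bar B^\pm$. Outside a fixed bounded range of $s$ they are horizontal straight lines. Let $\Psi(y)$ be the height, as $s\to-\infty$, of the line through $y$.

Smooth dependence for ordinary differential equations on a bounded interval gives $\Psi-y_3\in C_b^\infty$ and $\|\Psi-y_3\|_{C^M}\le C\varepsilon$. Moreover $B_0\cdot\nabla_y\Psi=0$, and $\Psi=0$ on the front. Define $\Phi_0$ by $\Psi(x',\Phi_0(x))=x_3$. ∎

**Lemma 4.3.** *For every $n_1$ there is $M$ such that compatible data with $\varepsilon$ small are attained at $\tau=-1$ by a basic state $\mathfrak b^a$ satisfying*

$$\|\mathfrak b^a\|_{n_1}\le C\varepsilon,\qquad [q]|_{\tau=-1}=0,\qquad (\mathbb L,\mathbb B)\in\mathcal F_{\theta-1}\times\mathcal F_{\theta-1}(\Sigma).$$

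*Proof.* Let $h_0=\partial_3\Phi_0$. Set $(\rho_*,p_*,B_*)=(h_0\rho_0,\ h_0^\gamma p_0,\ h_0B_0')$, with the data evaluated at $(x',\Phi_0)$. Prescribe $\Theta=(x',\Phi_0)$ and $\partial_\tau\Theta=\mathsf M^{-1}u_0$ at $\tau=-1$. By Lemma 4.2, formulas (1.10) then reproduce the data.

By (2.6), the equation $\mathbb L=0$ can be solved for $\partial_\tau^2\Theta$. It therefore determines recursively the traces $W_{(j)}=\partial_\tau^jW|_{\tau=-1}\in C_b^\infty$. Each trace is a smooth function of finitely many derivatives of the data and of $\Phi_0$, and it vanishes for the unperturbed state. So $\|W_{(j)}\|_{C^{n_1}}\le C\varepsilon$ for $j\le n_1$, provided $M$ is large.

The corresponding fields solve (1.1) and the kinematic conditions to infinite order at the initial time. Compatibility thus gives $\partial_\tau^j[\Phi]=\partial_\tau^j[q]=0$ at $\tau=-1$ for all $j$.

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and form Borel's sum

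$$W^a=\sum_{j\ge0}\frac{(\tau+1)^j}{j!}\,\chi\big(L_j(\tau+1)\big)\,W_{(j)} .$$

Here $L_j=1$ for $j\le n_1$. For $j>n_1$, choose $L_j\geq1$, the same on both sides, so large that the $j$-th term has $C^{j-1}$ norm at most $2^{-j}\varepsilon$. Then $[W_3^a]=0$, and the basic state with $W=W^a$ has the stated properties. ∎

## 5. The Nash–Moser Argument

### 5.1. The inverse function theorem

We use the following form of the Nash–Moser theorem; see Hamilton [12, Theorems II.3.1.1 and III.1.1.1].

**Theorem 5.1** ([12]). *Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fréchet space into a tame Fréchet space. Suppose that $\mathcal P'(\mathsf x)$ is bijective for every $\mathsf x$, and that $(\mathsf x,\mathsf f)\mapsto\mathcal P'(\mathsf x)^{-1}\mathsf f$ is continuous and tame. Then $\mathcal P$ is locally invertible, and its local inverses are smooth and tame.*

Put $\mathcal N(\mathfrak b)=(\mathbb L,\mathbb B)$. By (1.4), $\mathcal N(0)=0$. The map $\mathcal N$ and all its derivatives are built from the operations listed in §3.1. Hence $\mathcal N$ is smooth and tame near $0$, with values in $\mathcal X_{\theta-1}\times\mathcal X_{\theta-1}(\Sigma)$.

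For $\tilde W\in\mathcal F_\theta$ with $[\tilde W_3]=0$, let $\mathfrak b+\tilde W$ be the basic state obtained by adding $\tilde W$ to the last component of $\mathfrak b$. Define

$$\mathcal P(\mathfrak b,\tilde W)=\big(\mathfrak b,\ \mathcal N(\mathfrak b+\tilde W)-\mathcal N(\mathfrak b)\big).$$

The second component takes values in $\mathcal F_{\theta-1}\times\mathcal F_{\theta-1}(\Sigma)$, and all spaces involved are tame by Lemma 2.1.

The derivative $\mathcal P'$ is triangular. Its diagonal entries are the identity and the operator in (2.7). By Theorem 3.1, it is bijective near the origin, with a tame family of inverses. This family is continuous, by (3.1) and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. Theorem 5.1 gives a smooth inverse $\mathcal P^{-1}$, defined on a convex open neighborhood of $0$, with $\mathcal P^{-1}(0)=0$.

### 5.2. Proof of Theorem 1.1

*Existence.* Let $\mathcal G$ be a smooth map between graded Fréchet spaces with $\mathcal G(0)=0$. By continuity of its derivative, for each $n$ there is $n'$ such that $\|\mathcal G(\mathsf x)\|_n\le C\|\mathsf x\|_{n'}$ whenever $\|\mathsf x\|_{n'}$ is small. Apply this to $\mathcal P^{-1}$ and $\mathcal N$. If $n_1$ in Lemma 4.3 is large and $\varepsilon_0$ is small, then

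$$(\mathfrak b^a,\tilde W)=\mathcal P^{-1}\big(\mathfrak b^a,-\mathcal N(\mathfrak b^a)\big)$$

is defined, and $\mathfrak b=\mathfrak b^a+\tilde W$ satisfies

$$
\mathcal N(\mathfrak b)=0,\qquad \|\mathfrak b\|_{m+6}\le C\varepsilon. \tag{5.1}
$$

Thus (1.11) holds on $[-1,0)$. Since $\tilde W$ vanishes in the past, the initial data are attained, and $[q]=0$ for all $\tau$. Formulas (1.10) and (1.7) give a regular solution of (1.1)–(1.2) for all $t\ge1$, with

$$t^{-1}\varphi(t,tY')=\beta^{-1}\Phi(\tau,\beta Y',0).$$

*Asymptotic behavior.* By (5.1), (2.3) and (1.10),

$$
\begin{gathered}
\|\partial_\tau\Phi(\tau,\cdot,x_3)\|_{C^m}+\big|u-|\tau|^\nu\bar u\big|\le C\varepsilon|\tau|^\theta,\qquad |(\rho,p,B)-(\bar\rho,\bar p,\bar B)|\le C\varepsilon,\\
|\partial(\rho,p,B)|+|\nabla_yu|\le C\varepsilon|\tau|^{\theta-1}.
\end{gathered}
$$

The point $X$ in (1.12) corresponds to $x'=\beta Y'$ and $\Phi(\tau,x)-\Phi(\tau,x',0)=\beta Y_3$. At fixed $Y$ we therefore have $|dx_3/d\tau|\le C$. So the $\tau$-derivative of $(\rho,p,B)$ at fixed $Y$ is $O(\varepsilon|\tau|^{\theta-1})$.

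Integration up to $\tau=0$ gives the limits $\varphi_\infty$ and $\mathcal U^\pm_\infty$, with errors $O(\varepsilon|\tau|^{1+\theta})$ and $O(\varepsilon|\tau|^{\theta})$. Since $t\nabla v-I=\beta|\tau|\nabla_yu$, $|\tau|=t^{-\beta}$ and $\beta\theta\ge\sigma$, estimates (1.12) follow.

*Uniqueness.* Suppose that another regular solution agrees with ours up to a time $\tau_*\in[-1,0)$. Transport the labels $(a,x_3)$ by its velocity. On a slightly longer interval this defines a solution $\Theta_1$ of (1.11) with the same $\rho_*,p_*,B_*$. By (2.6), $\Theta_1-\Theta$ vanishes to infinite order at $\tau_*$. Hence

$$\tilde W_\eta=\tilde W+\partial_\tau\Big(\chi\Big(\frac{\tau-\tau_*}{\eta}\Big)(\Theta_1-\Theta)\Big)\longrightarrow\tilde W\quad\text{in }\mathcal F_\theta\text{ as }\eta\to0,$$

and $\mathcal N(\mathfrak b^a+\tilde W_\eta)$ vanishes for $\tau\le\tau_*+\eta/4$.

For small $\eta$, integrate the derivative of $\mathcal P^{-1}$ along the segment from $\mathcal P(\mathfrak b^a,\tilde W)$ to $\mathcal P(\mathfrak b^a,\tilde W_\eta)$. The last assertion of Theorem 3.1 gives $\tilde W_\eta=\tilde W$ for $\tau\le\tau_*+\eta/4$. The two solutions therefore agree beyond $\tau_*$, and hence for all times. ∎

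## References

[1] S. Alinhac. Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels. *Comm. Partial Differential Equations* 14 (1989), 173–230.

[2] Y. Cai. Global nonlinear stability of the plasma-vacuum free boundary problem for the 2D ideal incompressible MHD. arXiv:2609.10009.

[3] Y. Cai and Z. Lei. Global current-vortex sheets in the two-dimensional ideal incompressible MHD. arXiv:2410.20782.

[4] G.-Q. Chen and Y.-G. Wang. Existence and stability of compressible current-vortex sheets in three-dimensional magnetohydrodynamics. *Arch. Ration. Mech. Anal.* 187 (2008), 369–408.

[5] S. Chen. Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary. *Front. Math. China* 2 (2007), 87–102. Chinese original 1982.

[6] J.-F. Coulombel and P. Secchi. Nonlinear compressible vortex sheets in two space dimensions. *Ann. Sci. Éc. Norm. Supér.* (4) 41 (2008), 85–139.

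[7] J. Francheteau and G. Métivier. Existence de chocs faibles pour des systèmes quasi-linéaires hyperboliques multidimensionnels. *Astérisque* 268 (2000).

[8] E. Frieman and M. Rotenberg. On hydromagnetic stability of stationary equilibria. *Rev. Modern Phys.* 32 (1960), 898–902.

[9] D. Ginsberg and I. Rodnianski. The stability of irrotational shocks and the Landau law of decay. arXiv:2403.13568.

[10] M. Grassin. Global smooth solutions to Euler equations for a perfect gas. *Indiana Univ. Math. J.* 47 (1998), 1397–1432.

[11] M. Hadžić and J. Jang. Expanding large global solutions of the equations of compressible fluid mechanics. *Invent. Math.* 214 (2018), 1205–1266.

[12] R. S. Hamilton. The inverse function theorem of Nash and Moser. *Bull. Amer. Math. Soc. (N.S.)* 7 (1982), 65–222.

[13] J. Jia and T. Luo. Multi-dimensional structural stability of mixed Riemann configurations containing centered rarefaction waves and surfaces of discontinuities of gas dynamics. arXiv:2603.14696.

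[14] A. Morando, P. Secchi, P. Trebeschi and D. Yuan. Nonlinear stability and existence of two-dimensional compressible current-vortex sheets. *Arch. Ration. Mech. Anal.* 247 (2023), Paper No. 50.

[15] A. Morando, P. Trebeschi and T. Wang. Two-dimensional vortex sheets for the nonisentropic Euler equations: nonlinear stability. *J. Differential Equations* 266 (2019), 5397–5430.

[16] J. Rauch. Symmetric positive systems with boundary characteristic of constant multiplicity. *Trans. Amer. Math. Soc.* 291 (1985), 167–187.

[17] I. Rodnianski and J. Speck. On the nature of Hawking's incompleteness for the Einstein-vacuum equations: the regime of moderately spatially anisotropic initial data. *J. Eur. Math. Soc.* 24 (2022), 167–263.

[18] P. Secchi. The initial boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity. *Differential Integral Equations* 9 (1996), 671–700.

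[19] R. T. Seeley. Extension of $C^\infty$ functions defined in a half space. *Proc. Amer. Math. Soc.* 15 (1964), 625–626.

[20] D. Serre. Solutions classiques globales des équations d'Euler pour un fluide parfait compressible. *Ann. Inst. Fourier* 47 (1997), 139–153.

[21] S. Shkoller and T. C. Sideris. Global existence of near-affine solutions to the compressible Euler equations. *Arch. Ration. Mech. Anal.* 234 (2019), 115–180.

[22] Y. Trakhinin. Existence of compressible current-vortex sheets: variable coefficients linear analysis. *Arch. Ration. Mech. Anal.* 177 (2005), 331–366.

[23] Y. Trakhinin. The existence of current-vortex sheets in ideal compressible magnetohydrodynamics. *Arch. Ration. Mech. Anal.* 191 (2009), 245–310.

[24] J. Zhang. On the incompressible limit of current-vortex sheets with or without surface tension. arXiv:2405.00421.
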